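\documentclass[12pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\NT}{\textsf{NT}}
\newcommand{\TW}{\textsf{TW}^{d}}
\newcommand{\RW}{\textsf{RW}^{d}}
\newcommand{\RWK}{\textsf{RWK}^{d}}
\newcommand{\RWKs}{\textsf{RWK}^{*}}
\newcommand{\TJK}{\textsf{TJK}^{d}}
\newcommand{\TL}{\textsf{TL}^{d}}
\newcommand{\LT}{\mathcal{L}_T}
\newcommand{\p}{\mathord{+}}
\newcommand{\m}{\mathord{-}}
\newcommand{\op}[1]{\overline{#1}}

\title{A Standard Model for Naive Truth\\ in a Strong Contraction-Free Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the naive theory of truth has a standard model in $\RWK$, the constant domain logic with distribution, an involutive negation and a contraposable conditional satisfying weakening and permutation. The model also validates every structural axiom which does not imply a form of contraction. This is optimal: each of the remaining structural axioms makes the theory trivial, and each disjunction of them makes it $\omega$-inconsistent. In addition, we show that naive comprehension is consistent in the same logic, that a second conditional obeying $\TJK$ can be added to the model, and that exactly three of the usual extensions of the relevant logic $\TW$ are maximal among those supporting naive truth.
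\end{abstract}

\section{Introduction}

Let $\LT$ be the language of arithmetic with a truth predicate. Its operators are $\top$, $\bot$, $\neg$, $\wedge$, $\vee$, $\to$, $\forall$, $\exists$, and its other symbols are $=$, $T$, $0$ and a symbol for each primitive recursive function. The naive theory of truth (\NT) consists of the following axioms, universally closed, and rules:
\begin{align*}
\text{Id. } & x = x, \quad x = y \to y = x, \quad x = y \wedge y = z \to x = z, \\
& \textstyle\bigwedge_i x_i = y_i \to f(\vec{x}) = f(\vec{y}), \quad x = y \wedge T(x) \to T(y) \\
\text{Ar. } & s(x) = 0 \to \bot, \quad s(x) = s(y) \to x = y, \quad \text{the defining equations of each } f \\
\text{TB. } & T\ulcorner \phi \urcorner \leftrightarrow \phi \quad \text{for each sentence } \phi \\
\text{Sub. } & \text{from } t = u \text{ infer } \phi(t) \to \phi(u) \\
\text{Ind. } & \text{from } \phi(0) \text{ and } \forall x(\phi(x) \to \phi(s(x))) \text{ infer } \forall x \phi(x).
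\end{align*}
We write $\dot n$ for the numeral of $n$. The theory is \emph{$\omega$-inconsistent} in a given logic if it proves every numerical instance of some formula whose universal closure cannot be added without triviality, or proves the existential closure of some formula none of whose numerical instances can be added without triviality. Following Middleton (2020), a logic \emph{supports} \NT\ if neither of these things happens. Since classical logic does not support \NT, the problem is to find out how much of classical logic can be kept.

Earlier work approaches this problem from three directions. Brady (1989, 2006), Field (2008), Bacon (2013a) and Field, Lederman and {\O}gaard (2017) build standard models in which a conditional is evaluated by looking back along a sequence of valuations. One of the strongest logics reached in this way is the negation-free logic $\textsf{TJK}^{d+}$ studied by Middleton. None of these conditionals satisfies the permutation law
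$$(\phi \to (\psi \to \chi)) \to (\psi \to (\phi \to \chi)).$$
Gri\v{s}in (1982) keeps permutation, weakening and an involutive negation, and proves consistency by cut elimination (see also Cantini (2003) and Nicolai, Piazza and Tesi (2022)). But his logic does not distribute $\wedge$ over $\vee$, or $\vee$ over $\forall$, so the loss of contraction spreads from the conditional to the other operators. Finally, \L ukasiewicz's continuum-valued logic has all of these laws, and in it TB is consistent with arithmetic (H\'ajek, Paris and Shepherdson 2000). But the resulting theory is $\omega$-inconsistent (Restall 1992). Bacon (2013b) analyses this $\omega$-inconsistency and identifies subsystems of \L ukasiewicz logic which escape the argument.

The natural candidate between Gri\v{s}in's logic and \L ukasiewicz's is $\RWK$, which adds the distribution laws to the former. To our knowledge, no standard model of \NT\ has been given for $\RWK$, or for its relevant sublogic $\RW$.

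In this paper, we prove four results. First, \NT\ has a standard model in $\RWK$, and indeed in the logic $\RWKs$ obtained by adding all structural axioms which are non-contractive in the sense of \S2.2. It follows that naive comprehension is consistent in $\RWKs$ (\S4). Second, $\RWKs$ is the greatest logic supporting \NT\ among the extensions of $\RWK$ by structural axioms and disjunctions of structural axioms (\S5). Third, the model can be equipped with a second conditional obeying $\textsf{TJK}^{d+}$ and contraposition, so that a single $\omega$-consistent theory contains both our theory and Middleton's (\S6). Fourth, we determine which of the usual extensions of $\TW$ support \NT\ (\S7).

The construction assigns an ordinal cost to the truth, or falsity, of a sentence. Conjunctions and disjunctions are costed by suprema and minima, so that distribution is free, while modus ponens adds costs. We show that any contradiction could be exchanged for a cheaper one. Adding at some rules and taking maxima at others is the familiar measure in cut elimination for Gri\v{s}in's logic. We combine it with the inductive truth definition of Kripke (1975) and with a treatment of conditionals modelled on the metavaluations of Slaney (1984). The outcome also resembles resource-bounded realizability (Dal Lago and Hofmann 2011).

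\section{The logics}

In this section, we define the logics to be considered and say what a standard model is. As in Middleton (2020), proofs are trees of sentences, which may contain fresh constants (\emph{parameters}) naming arbitrary objects.

\subsection{$\TW$ and its extensions}

The axioms of $\TW$ are the sentences of the following forms (so $v$ is never free in $\chi$):
\begin{align*}
\text{A1. } & \phi \to \phi, \quad \phi \to \top, \quad \bot \to \phi \\
\text{A2. } & \phi \wedge \psi \to \phi, \quad \phi \wedge \psi \to \psi, \quad (\chi \to \phi) \wedge (\chi \to \psi) \to (\chi \to \phi \wedge \psi) \\
\text{A3. } & \phi \to \phi \vee \psi, \quad \psi \to \phi \vee \psi, \quad (\phi \to \chi) \wedge (\psi \to \chi) \to (\phi \vee \psi \to \chi) \\
\text{A4. } & \forall v \phi \to \phi(t), \quad \forall v(\chi \to \phi) \to (\chi \to \forall v \phi) \\
\text{A5. } & \phi(t) \to \exists v \phi, \quad \forall v(\phi \to \chi) \to (\exists v \phi \to \chi) \\
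\text{A6. } & \chi \wedge (\phi \vee \psi) \to (\chi \wedge \phi) \vee (\chi \wedge \psi), \\
& \chi \wedge \exists v \phi \to \exists v(\chi \wedge \phi), \quad \forall v(\chi \vee \phi) \to \chi \vee \forall v \phi \\
\text{A7. } & (\phi \to \psi) \to ((\psi \to \chi) \to (\phi \to \chi)), \\
& (\phi \to \psi) \to ((\chi \to \phi) \to (\chi \to \psi)) \\
\text{A8. } & \neg\neg\phi \to \phi, \quad (\phi \to \neg\psi) \to (\psi \to \neg\phi).
\end{align*}
The rules are modus ponens and the natural deduction rules $\wedge$-Int, $\forall$-Int, $\vee$-Elim and $\exists$-Elim, with the usual conditions on parameters. The usual stronger logics are obtained by adding some of the following:
\begin{align*}
&\textsf{J}. && (\phi \to \psi) \wedge (\psi \to \chi) \to (\phi \to \chi) & &\textsf{LEM}. && \phi \vee \neg\phi \\
&\textsf{K}. && \phi \to (\psi \to \phi) & &\textsf{Red}. && (\phi \to \neg\phi) \to \neg\phi \\
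&\textsf{C}. && \phi \to ((\phi \to \psi) \to \psi) & &\textsf{W}. && (\phi \to (\phi \to \psi)) \to (\phi \to \psi).
\end{align*}
Over $\TW$, \textsf{C} is equivalent to permutation. Also, \textsf{Red} implies \textsf{LEM}, since $\psi \to \neg\psi$ is provable for $\psi = \neg(\phi \vee \neg\phi)$. We set
\begin{align*}
\RW &= \TW + \textsf{C} & \TJK &= \TW + \textsf{J} + \textsf{K} \\
\RWK &= \TW + \textsf{C} + \textsf{K} & \TL &= \TW + \textsf{J} + \textsf{Red}.
\end{align*}
Deleting negation from the axiomatization of $\TJK$ gives $\textsf{TJK}^{d+}$.

In all of these logics, provable equivalents are interchangeable and \NT\ proves every true closed equation. So \NT\ proves $T(t) \leftrightarrow \phi$ whenever $t$ denotes the code of $\phi$. The usual diagonal construction gives, for each $\phi(x)$, a closed term $t$ denoting the code of $\phi(t)$.

Let $\phi \circ \psi$ abbreviate $\neg(\phi \to \neg\psi)$, and let $\phi^0 = \top$ and $\phi^{n+1} = \phi^n \circ \phi$. We read $\neg\phi^n$ as $\neg(\phi^n)$. We will use the following standard facts about $\RWK$. Up to provable equivalence, $\circ$ is commutative, associative and monotone, has unit $\top$ and distributes over $\vee$. Moreover, $\phi \circ \psi \to \chi$ is equivalent to $\phi \to (\psi \to \chi)$, and $\neg\phi$ is equivalent to $\phi \to \bot$.\footnote{These facts explain why induction is stated as a rule. Middleton uses the axiom $\forall x(\phi(x) \to \phi(s(x))) \to (\phi(0) \to \forall x \phi)$. If $\phi(x)$ is $x = 0 \vee (x = \dot 1 \wedge \psi) \vee \psi^2$, this axiom yields $\psi \to \psi^2$ in $\RWK$, and hence \textsf{W}. The axiom does hold for the second conditional of \S6.}

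\subsection{Structural axioms}

Fix schematic letters $\phi_1, \dots, \phi_n, \chi$. For $k = (k_1, \dots, k_n) \in \omega^n$, let $[k]\chi$ be the result of prefixing $\chi$ with $k_i$ copies of the antecedent $\phi_i$ for each $i$. For instance, $[2,1]\chi$ is $\phi_1 \to (\phi_1 \to (\phi_2 \to \chi))$. A \emph{structural axiom} is a schema
$$[k^1]\chi \wedge \dots \wedge [k^m]\chi \to [k^0]\chi,$$
where $m \geq 1$ and $k^0, \dots, k^m \in \omega^n$. These schemas express the sequent rules which change only the number of times each assumption is used (compare Ciabattoni, Galatos and Terui (2008)). Write $k \cdot w$ for $\sum_i k_i w_i$. The axiom is \emph{non-contractive} iff
$$\text{for every } w \in \omega^n \text{ there is some } j \geq 1 \text{ such that } k^j \cdot w \leq k^0 \cdot w,$$
and \emph{contractive} otherwise. Thus \textsf{W} is contractive, whereas
$$(\phi_1 \to (\phi_1 \to \chi)) \wedge (\phi_2 \to (\phi_2 \to \chi)) \to (\phi_1 \to (\phi_2 \to \chi))$$
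is non-contractive, because $\min(2w_1, 2w_2) \leq w_1 + w_2$.

Let $\RWKs$ be the result of adding every non-contractive structural axiom to $\RWK$. Taking $\phi_1 = \phi \wedge \neg\phi$, $\phi_2 = \neg(\psi \vee \neg\psi)$ and $\chi = \bot$ in the last example, we see that $\RWKs$ proves Kleene's law $\phi \wedge \neg\phi \to \psi \vee \neg\psi$.

\subsection{Standard models}

We present a model by the set of sentences it makes true. A \emph{standard model} of \NT\ in a logic $\textsf{L}$ is a set $M$ of $\LT$-sentences such that
\begin{enumerate}[(S1)]
\item $\bot \notin M$, and a closed equation belongs to $M$ iff it is true,
\item $\phi \vee \psi \in M$ iff $\phi \in M$ or $\psi \in M$,
\item $\forall v \phi \in M$ iff $\phi(\dot n) \in M$ for all $n$, and $\exists v \phi \in M$ iff $\phi(\dot n) \in M$ for some $n$,
\item $M$ contains every $\LT$-sentence derivable from $M$ by the axioms and rules of $\textsf{L}$ and \NT.
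\end{enumerate}
If there is such an $M$, then $\textsf{L}$ supports \NT, and \NT\ remains non-trivial under the $\omega$-rule. Such an $M$ also gives a many-valued model with domain $\omega$. Identify $\phi$ with $\psi$ when $\phi \leftrightarrow \psi \in M$, and order the resulting values by setting $\|\phi\| \leq \|\psi\|$ iff $\phi \to \psi \in M$. The values form a distributive lattice on which every connective is an operation, and $\|T\ulcorner\phi\urcorner\| = \|\phi\|$. By A4, A5 and S3, $\|\forall v \phi\|$ and $\|\exists v \phi\|$ are the infimum and supremum of the values $\|\phi(\dot n)\|$.

\begin{lemma}[Soundness] Let $\textsf{L}$ extend $\TW$ by axiom schemas. Suppose $M$ satisfies S1--S3, is closed under modus ponens and $\wedge$-Int, contains the parameter-free axioms of $\textsf{L}$ and \NT, and contains $\phi(t) \to \phi(u)$ whenever the closed terms $t$ and $u$ have the same value. Then $M$ satisfies S4.
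\end{lemma}
\begin{proof} By induction on proofs, any substitution of numerals for parameters which puts the open assumptions in $M$ also puts the conclusion in $M$. The step for Sub uses S1, the step for $\vee$-Elim uses S2, and the steps for $\forall$-Int, $\exists$-Elim and Ind use S3.
\end{proof}

\section{Weighted verification}

In this section, we define costs and prove the consistency theorem on which the rest of the paper depends. Whenever we construct a model, we identify two sentences if they coincide once each maximal closed term is replaced by the numeral of its value. The definitions below respect this identification.

We write $\oplus$ for the natural sum of ordinals, obtained by adding Cantor normal forms coefficientwise. It is commutative, associative and strictly increasing in each argument, and $\omega_1$ is closed under it. We adjoin a greatest element $\infty$ to the countable ordinals, with $\alpha \oplus \infty = \infty$. For $k \in \omega^n$ and $w \in (\omega_1 \cup \{\infty\})^n$, $k \cdot w$ is now the natural sum containing $k_i$ copies of $w_i$ for each $i$.

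\begin{lemma}[Transfer] Suppose $k^0, \dots, k^m$ determine a non-contractive axiom. Then for every $w \in (\omega_1 \cup \{\infty\})^n$ there is some $j \geq 1$ such that $k^j \cdot w \leq k^0 \cdot w$.
\end{lemma}
\begin{proof} Suppose first that no $w_i$ is $\infty$. Let $e_0 < \dots < e_p$ include the exponents in the Cantor normal forms of the $w_i$, and let the integer $b \geq 2$ exceed every coefficient of $k^0 \cdot w, \dots, k^m \cdot w$. Replacing each $\omega^{e_l}$ by $b^l$ turns $\oplus$ into ordinary addition and preserves strict inequalities between these $m+1$ ordinals. So the claim follows from the definition of non-contractiveness.

In the general case, we may assume that $k^0 \cdot w < \infty$, so that $k^0_i = 0$ whenever $w_i = \infty$. Replace each such $w_i$ by $(k^0 \cdot w) + 1$ and choose $j$ by the first case. Then $k^j_i = 0$ at each of these coordinates, so the same $j$ works for $w$.
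\end{proof}

\subsection{Refutations}

A \emph{claim} is an expression $\p\phi$ (``$\phi$ is true'') or $\m\phi$ (``$\phi$ is false''), where $\phi$ is an $\LT$-sentence. We use $X, Y, Z$ for claims and write $\op{X}$ for the claim with the opposite sign. Every claim whose sentence is not a conditional is either \emph{conjunctive} or \emph{disjunctive}, and has a countable set of \emph{components}:
\begin{center}
\begin{tabular}{lll}
claim & type & components \\ \hline
$\p\top$, or $\p(t = u)$ with $t = u$ true & conjunctive & none \\
$\p\bot$, or $\p(t = u)$ with $t = u$ false & disjunctive & none \\
$\p T(t)$ & conjunctive & $\p\phi_t$ \\
$\p\neg\phi$ & conjunctive & $\m\phi$ \\
$\p(\phi \wedge \psi)$ & conjunctive & $\p\phi$, $\p\psi$ \\
$\p(\phi \vee \psi)$ & disjunctive & $\p\phi$, $\p\psi$ \\
$\p\forall v \phi$ & conjunctive & $\p\phi(\dot n)$ for $n \in \omega$ \\
$\p\exists v \phi$ & disjunctive & $\p\phi(\dot n)$ for $n \in \omega$
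\end{tabular}
\end{center}
Here $\phi_t$ is the sentence coded by the value of $t$, or $\bot$ if there is none. The claim $\m\phi$ has the opposite type to $\p\phi$, and its components are the opposites of the components of $\p\phi$. Because of $T$, the component relation is not well-founded.

We use $\Gamma, \Delta, \Sigma$ for finite multisets of claims. An \emph{initial pair} is a multiset of one of the following forms:
\begin{enumerate}[(P1)]
\item $X, \op{X}$,
\item $X, \op{Y}$, where $X$ is conjunctive and $Y$ is a component of $X$,
\item $\p\phi, \m\psi$, where $\phi \to \psi$ is an instance of A6.
\end{enumerate}
Given $\vec X = X_1, \dots, X_n$ and $k \in \omega^n$, let $k\vec X$ consist of $k_i$ copies of $X_i$ for each $i$. For $0 < \alpha < \omega_1$, we define $\alpha \rhd \Gamma$ (``$\Gamma$ is refutable with weight $\alpha$'') to be the least relation closed under the following rules.
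\begin{description}
\item[Init] $\alpha \rhd \Gamma$ for every initial pair $\Gamma$.
\item[MP] $\alpha \rhd \p(\phi \to \psi), \p\phi, \m\psi$.
\item[Weak] If $\beta \rhd \Gamma$ and $\beta < \alpha$, then $\alpha \rhd \Gamma, X$.
\item[Cond] If $\beta \rhd \Gamma, \p\phi, \m\psi$ and $\beta < \alpha$, then $\alpha \rhd \Gamma, \m(\phi \to \psi)$.
\item[Cases] If $X$ is disjunctive and for each component $Y$ of $X$ there is some $\beta < \alpha$ such that $\beta \rhd \Gamma, Y$, then $\alpha \rhd \Gamma, X$.
\item[Cut] If $\beta \rhd \Gamma, Z$ and $\gamma \rhd \Delta, \op{Z}$ and $\beta \oplus \gamma < \alpha$, then $\alpha \rhd \Gamma, \Delta$.
\item[Struct] If $k^0, \dots, k^m$ determine a non-contractive axiom and for each $j \geq 1$ there is some $\beta < \alpha$ such that $\beta \rhd \Gamma, k^j\vec X$, then $\alpha \rhd \Gamma, k^0\vec X$.
\end{description}

\subsection{Costs}

For $\alpha < \omega_1$, we define $\alpha \Vdash X$ (``$X$ is verified within $\alpha$'') to be the least relation satisfying the following conditions.
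\begin{enumerate}[(V1)]
\item If $X$ is conjunctive and $\alpha \Vdash Y$ for every component $Y$, then $\alpha \Vdash X$.
\item If $X$ is disjunctive and $\alpha \Vdash Y$ for some component $Y$, then $\alpha \Vdash X$.
\item If $\beta \Vdash \p\phi$, $\gamma \Vdash \m\psi$ and $\beta \oplus \gamma \leq \alpha$, then $\alpha \Vdash \m(\phi \to \psi)$.
\item If $\beta \rhd Z_1, \dots, Z_n, \p\phi, \m\psi$ (where $n \geq 0$), $\gamma_i \Vdash Z_i$ for each $i$, and $\beta \oplus \gamma_1 \oplus \dots \oplus \gamma_n \leq \alpha$, then $\alpha \Vdash \p(\phi \to \psi)$.
\end{enumerate}
Each condition is positive in $\Vdash$, so there is a least such relation. By induction on its generation, $\alpha \Vdash X$ is preserved when $\alpha$ increases. The \emph{cost} $|X|$ of $X$ is the least $\alpha$ such that $\alpha \Vdash X$, or $\infty$ if there is none. The cost $|\Gamma|$ of a multiset is the natural sum of the costs of its members, counted with multiplicity.

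\begin{lemma}[Costs] \
\begin{enumerate}[(a)]
\item The cost of a conjunctive claim is the supremum of the costs of its components, and the cost of a disjunctive claim is their minimum (where $\sup \emptyset = 0$ and $\min \emptyset = \infty$).
\item $|\m(\phi \to \psi)| = |\p\phi| \oplus |\m\psi|$.
\item $|\p(\phi \to \psi)| = \min\{\beta \oplus |\Delta| : \beta \rhd \Delta, \p\phi, \m\psi\}$.
\item If $X, Y$ is an initial pair, then $|\op{X}| \leq |Y|$ and $|\op{Y}| \leq |X|$.
\end{enumerate}
\end{lemma}
\begin{proof} Exactly one of V1--V4 can produce any given claim. Since a countable set of countable ordinals has a countable supremum, this gives (a)--(c). Part (d) is trivial for P1 and follows from (a) for P2. For P3, observe that every non-empty family $(b_i)$ in a complete well-ordered set satisfies
$$\max(a, \min_i b_i) = \min_i \max(a, b_i), \qquad \min(a, \sup_i b_i) = \sup_i \min(a, b_i).$$
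By (a), therefore, $|\p\phi| = |\p\psi|$ and $|\m\phi| = |\m\psi|$ for each instance $\phi \to \psi$ of A6.
\end{proof}

\subsection{Consistency theorem}

We want to show that no refutable multiset consists entirely of verified claims. Let
$$N = \min\{\alpha \oplus |\Gamma| : \alpha \rhd \Gamma\}.$$
So $N$ is the total cost of the cheapest counterexample, and our goal is to prove $N = \infty$.

\begin{lemma}[Clash] $N \leq |X| \oplus |\op{X}|$ for every claim $X$.
\end{lemma}
\begin{proof} We show by induction on the generation of $\alpha \Vdash X$ that $\beta \Vdash \op{X}$ implies $N \leq \alpha \oplus \beta$. If $X$ is conjunctive, then $\beta \Vdash \op{Y}$ for some component $Y$ of $X$, and $\alpha \Vdash Y$ is among the premises of V1. If $X$ is disjunctive and the premise of V2 is $\alpha \Vdash Y$, then $\beta \Vdash \op{Y}$ because $\op{X}$ is conjunctive. In both cases the induction hypothesis applies. Otherwise, $X$ and $\op{X}$ are $\p(\phi \to \psi)$ and $\m(\phi \to \psi)$ in some order. By Costs (b) and (c), there are $\gamma$ and $\Delta$ such that $\gamma \rhd \Delta, \p\phi, \m\psi$ and
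$$\alpha \oplus \beta \geq |X| \oplus |\op{X}| = \gamma \oplus |\Delta| \oplus |\p\phi| \oplus |\m\psi| \geq N. \qedhere$$
\end{proof}

The next lemma says that if all but one of the claims in a refutable multiset are verified, then so is the opposite of the remaining claim. Because of Struct, we can at first prove this only for total costs below half of $N$. That will be enough, since a cut can always be evaluated from its cheaper side.

\begin{lemma}[Evaluation] Suppose $\alpha \rhd \Gamma, X$, and let $\delta = \alpha \oplus |\Gamma|$. If $\delta \oplus \delta < N$, then $|\op{X}| \leq \delta$.
\end{lemma}
\begin{proof} The hypothesis implies $\delta < \infty$. We argue by induction on $\delta$, for all $\alpha$, $\Gamma$ and $X$ at once. By the definition of $N$,
\begin{equation}\tag{$*$}
\text{if } \beta \rhd \Sigma \text{ then } \beta \oplus |\Sigma| > \delta \oplus \delta.
\end{equation}
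Applying ($*$) to $\alpha \rhd \Gamma, X$ gives $|X| > \delta$. In particular, $X$ has no further occurrence in $\Gamma$. There are seven cases, according to the rule which yields $\alpha \rhd \Gamma, X$.

\underline{Init} Here $|\op{X}| \leq |\Gamma|$ by Costs (d).

\underline{MP} If $X$ is $\p(\phi \to \psi)$, then $|\op{X}| = |\Gamma|$ by Costs (b). Otherwise $\Gamma$ is $\p(\phi \to \psi), Y$, where $X$ and $Y$ are $\p\phi$ and $\m\psi$ in some order. By Costs (c), we have $\beta \rhd \Delta, Y, X$ for some $\beta$ and $\Delta$ such that $\beta \oplus |\Delta| \oplus |Y| = |\Gamma|$. Since $\alpha > 0$, this is less than $\delta$, and the induction hypothesis applies.

\underline{Weak} By ($*$), $X$ is not the added claim. So the induction hypothesis applies to the premise.

\underline{Cond} If $X$ is the introduced claim $\m(\phi \to \psi)$, then the premise is $\beta \rhd \Gamma, \p\phi, \m\psi$, and $|\op{X}| \leq \beta \oplus |\Gamma| < \delta$ by Costs (c). Otherwise the premise is $\beta \rhd \Gamma', X$, where $|\Gamma'| = |\Gamma|$ by Costs (b), and the induction hypothesis applies.

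\underline{Cases} If $X$ is the introduced claim, then the induction hypothesis gives $|\op{Y}| \leq \delta$ for each component $Y$ of $X$. Since $\op{X}$ is conjunctive, $|\op{X}| \leq \delta$. Otherwise the introduced claim belongs to $\Gamma$. Its cost is not $\infty$, so it has a component of the same cost. Apply the induction hypothesis to the corresponding premise.

\underline{Cut} By symmetry, we may take the premises to be $\beta \rhd \Gamma_1, Z$ and $\gamma \rhd \Gamma_2, \op{Z}, X$, where $\Gamma$ is $\Gamma_1, \Gamma_2$. The induction hypothesis for the first premise gives $|\op{Z}| \leq \beta \oplus |\Gamma_1|$. Hence
$$\gamma \oplus |\Gamma_2| \oplus |\op{Z}| \leq \beta \oplus \gamma \oplus |\Gamma| < \delta,$$
and the induction hypothesis applies to the second premise.

\underline{Struct} Let the conclusion be $\alpha \rhd \Sigma, k^0\vec X$ and the premises $\beta_j \rhd \Sigma, k^j\vec X$. Suppose first that $X$ lies in $\Sigma$. By Transfer, $|k^j\vec X| \leq |k^0\vec X|$ for some $j \geq 1$, and the induction hypothesis applies to the $j$th premise.

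Suppose instead that $X$ is one of the $k^0_i$ copies of $X_i$. Since $X$ does not occur in $\Gamma$, we have $k^0_i = 1$. For $0 \leq j \leq m$, let $\rho_j$ be the cost of what remains of $k^j\vec X$ when its $k^j_i$ copies of $X_i$ are removed. Thus $\delta = \alpha \oplus |\Sigma| \oplus \rho_0 > \rho_0$. Apply Transfer with $w_i = \delta$ and $w_l = |X_l|$ for $l \neq i$. This gives $j \geq 1$ such that
$$\underbrace{\delta \oplus \dots \oplus \delta}_{k^j_i} \oplus \rho_j \leq \delta \oplus \rho_0 < \delta \oplus \delta.$$
So $k^j_i \leq 1$. If $k^j_i = 0$, then
$$\beta_j \oplus |\Sigma| \oplus |k^j\vec X| \leq \beta_j \oplus |\Sigma| \oplus \rho_0 \oplus \delta < \delta \oplus \delta,$$
contrary to ($*$). So $k^j_i = 1$, and therefore $\rho_j \leq \rho_0$. Then $\beta_j \oplus |\Sigma| \oplus \rho_j < \delta$, and the induction hypothesis applies to the $j$th premise.
\end{proof}

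\begin{theorem}[Consistency] $N = \infty$.
\end{theorem}
\begin{proof} Suppose that $\alpha \rhd \Gamma$ and $\alpha \oplus |\Gamma| = N < \infty$. Then $|\Gamma| < N$. We consider the rule which yields $\alpha \rhd \Gamma$.

\underline{Case 1} The rule is Init or MP. By Costs (d) or (b), there is a claim $X$ such that $|X| \oplus |\op{X}| \leq |\Gamma| < N$. This contradicts Clash.

\underline{Case 2} The rule is Weak, Cond, Cases or Struct. Then some premise $\beta \rhd \Gamma'$ has $\beta < \alpha$ and $|\Gamma'| \leq |\Gamma|$. This is trivial for Weak, and follows from Costs (b), Costs (a) and Transfer respectively for the other three rules. So $\beta \oplus |\Gamma'| < N$, contrary to the definition of $N$.

\underline{Case 3} The rule is Cut, with premises $\beta \rhd \Gamma_1, Z$ and $\gamma \rhd \Gamma_2, \op{Z}$. Let $\delta_1 = \beta \oplus |\Gamma_1|$ and $\delta_2 = \gamma \oplus |\Gamma_2|$, so that $\delta_1 \oplus \delta_2 < N$. By symmetry, we may assume $\delta_1 \leq \delta_2$. Then $\delta_1 \oplus \delta_1 < N$, so Evaluation gives $|\op{Z}| \leq \delta_1$. Hence $\gamma \oplus |\Gamma_2| \oplus |\op{Z}| \leq \delta_2 \oplus \delta_1 < N$, contrary to the definition of $N$.
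\end{proof}

\section{A standard model in $\RWKs$}

In this section, we show that
$$M = \{\phi : |\p\phi| < \infty\}$$
is the model we are looking for. Call $\Gamma$ \emph{refutable} iff $\alpha \rhd \Gamma$ for some $\alpha$. Each rule has countably many premises, so the refutable multisets are closed under the rules of \S3.1 with the weights omitted. They are also closed under the following rules.
\begin{description}
\item[Part] If $\Gamma, Y$ is refutable, and $Y$ is either a component of the conjunctive claim $X$ or the only component of $X$, then $\Gamma, X$ is refutable. (Use Cut with P2, or use Cases.)
\item[Apply] If $\Gamma, \m\phi$ and $\Delta, \p\psi$ are refutable, then so is $\Gamma, \Delta, \p(\phi \to \psi)$. (Use Cut twice with MP.)
\end{description}

\begin{theorem}[Standard Model] $M$ is a standard model of \NT\ in $\RWKs$.
\end{theorem}
\begin{proof} We check the hypotheses of Soundness. S1--S3 and closure under $\wedge$-Int follow from Costs (a). Suppose $\phi$ and $\phi \to \psi$ belong to $M$. Since $N = \infty$, we can apply Evaluation to $1 \rhd \p(\phi \to \psi), \p\phi, \m\psi$ with $X = \m\psi$, which gives $\psi \in M$.

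It remains to check the axioms. By Costs (c), $\phi \to \psi \in M$ whenever $\p\phi, \m\psi$ is refutable. In particular, P1 puts $\phi \to \phi$ in $M$, and with it $\phi(t) \to \phi(u)$ for $t$ and $u$ of the same value.

\underline{A1} The two remaining axioms follow by Cases, since $\m\top$ and $\p\bot$ are disjunctive and have no components.

\underline{A2--A5} The axioms which display only one conditional are given by P2. For the last axiom in A4, MP and Part refute $\p\forall v(\chi \to \phi), \p\chi, \m\phi(\dot n)$ for each $n$. Cases then refutes $\p\forall v(\chi \to \phi), \p\chi, \m\forall v \phi$, and we finish with Cond. The last axioms in A2, A3 and A5 are treated in the same way, using Cases to introduce $\m(\phi \wedge \psi)$, $\p(\phi \vee \psi)$ and $\p\exists v \phi$ respectively.

\underline{A6} These are given by P3.

\underline{A7} By MP and Cut, $\p(\phi \to \psi), \p(\psi \to \chi), \p\phi, \m\chi$ is refutable. Each axiom follows by two applications of Cond, after relettering in the second case.

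\underline{A8} By P1 and Part, the three multisets $\{\p\neg\neg\phi, \m\phi\}$, $\{\m\neg\phi, \m\phi\}$ and $\{\p\psi, \p\neg\psi\}$ are refutable. The first gives $\neg\neg\phi \to \phi$. From the other two, Apply refutes $\p(\phi \to \neg\psi), \p\psi, \m\neg\phi$, and we finish with Cond.

\underline{\textsf{C} and \textsf{K}} For \textsf{C}, use MP and Cond. For \textsf{K}, use P1, Weak and Cond.

\underline{Structural axioms} Let $\theta$ be the antecedent of a non-contractive axiom and let $X_i = \p\phi_i$. For each $j \geq 1$, P1 and repeated uses of Apply refute $\p[k^j]\chi, \m\chi, k^j\vec X$. So Part refutes $\p\theta, \m\chi, k^j\vec X$. By Struct, $\p\theta, \m\chi, k^0\vec X$ is refutable, and repeated uses of Cond refute $\p\theta, \m[k^0]\chi$.

\underline{TB} The only component of $\p T\ulcorner\phi\urcorner$ is $\p\phi$, and the only component of $\m T\ulcorner\phi\urcorner$ is $\m\phi$. So P1 and Part give both directions.

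\underline{Id and Ar} By S3, it suffices to consider numerical instances. Each is either a true equation or a conditional $\phi \to \psi$ in which (i) some conjunct of $\phi$ is a false equation, (ii) $\psi$ is a true equation or (iii) $\psi$ is a conjunct of $\phi$. In the first two cases, use Cases with no premises and, if necessary, Part. In the third, use P2.
\end{proof}

\begin{corollary}[$\omega$-Consistency] $\RWKs$, $\RWK$ and $\RW$ support \NT.
\end{corollary}

Middleton notes that his model for $\textsf{TJK}^{d+}$ omits some classical truths of arithmetic, such as $(0 = 0 \to \bot) \to \bot$. The present model omits none.

\begin{proposition}[Recapture] No sentence belongs to $M$ together with its negation, and the $T$-free sentences in $M$ are exactly the classically true ones.
\end{proposition}
\begin{proof} The first claim follows from Clash and Consistency. For the second, it therefore suffices to show that, for $T$-free $\phi$, $|\p\phi| < \infty$ if $\phi$ is true and $|\m\phi| < \infty$ if $\phi$ is false. We use induction on $\phi$. Costs (a) and (b) handle every case except that of a true conditional $\psi \to \chi$. In that case $|Z| < \infty$ for $Z = \m\psi$ or for $Z = \p\chi$. Since $Z, \p\psi, \m\chi$ is refutable by P1 and Weak, Costs (c) applies.
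\end{proof}

\subsection{Naive comprehension}

\emph{Naive comprehension} is the schema $\forall \vec z\, \exists y \forall x(x \in y \leftrightarrow \phi(x, \vec z))$, where $\phi$ is any formula in the language of $\in$ in which $y$ is not free. No extensionality principle is included. White (1979) announced the consistency of this schema in \L ukasiewicz logic, which would cover $\RW$ and $\RWK$, but his proof is no longer accepted (see Terui (2026) for the state of that problem). For our logics, consistency follows from the standard model.

\begin{corollary}[Comprehension] Naive comprehension is consistent in $\RWKs$, and hence in $\RWK$ and $\RW$.
\end{corollary}
\begin{proof} Let $\mathit{sub}(e, n)$ be the code of the result of putting $\dot n$ for all free variables in the formula with code $e$. Translate $x \in y$ as $T(\mathit{sub}(y, x))$. Let $\psi(x)$ be the translation of $\phi(x, \vec z)$ with numerals in place of $\vec z$, and let $e$ be its code. By TB, $T(\mathit{sub}(\dot e, \dot n)) \leftrightarrow \psi(\dot n)$ belongs to $M$ for every $n$. So, by S3, $M$ contains the translation of each comprehension axiom. By S4, it contains the translations of all their consequences.
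\end{proof}

\section{Optimality of $\RWKs$}

In this section, we show that nothing further of a structural kind can be added to $\RWKs$. Call a propositional schema \emph{paradoxical} iff it has an instance $\theta$ such that \NT\ proves $\neg\theta^k$ in $\RWK$ for some $k$. Adding a paradoxical schema to $\RWK$ makes \NT\ trivial. The next lemma is a form of the paradox of Moh (1954).

\begin{lemma}[Contraction] Every contractive structural axiom is paradoxical.
\end{lemma}
\begin{proof} Choose $w \in \omega^n$ such that $k^j \cdot w > k^0 \cdot w$ for all $j \geq 1$, and let $k = k^0 \cdot w$. Put $\phi^{w_i}$ for $\phi_i$. Since higher powers of $\phi$ imply lower powers, the resulting instance provably implies the contraction principle
$$(\phi^{k+1} \to \chi) \to (\phi^k \to \chi).$$
Now let $\chi = \bot$, and choose $\phi$ by diagonalization so that $\phi \leftrightarrow \neg\phi^k$ is provable. Then $\neg\phi^{k+1}$ is provable. So our instance $\theta$ provably implies $\neg\phi^k$, and hence $\phi$. Therefore $\neg\theta^{k+1}$ is provable.
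\end{proof}

A disjunction of paradoxical schemas need not lead to triviality. The linearity axiom $(\phi \to \psi) \vee (\psi \to \phi)$ of \L ukasiewicz logic is such a disjunction, as are its weakenings $\bigvee_i(\phi_i \to \bigvee_{j \neq i} \phi_j)$. We now show that every such disjunction leads to $\omega$-inconsistency. The self-referential sentence in the proof is the one used for \L ukasiewicz logic by Restall (1992) and H\'ajek, Paris and Shepherdson (2000).

\begin{theorem}[Disjunction] Let $S_1, \dots, S_r$ be paradoxical schemas, which may share letters. Then \NT\ is $\omega$-inconsistent in every extension of $\RWK$ containing the schema $S_1 \vee \dots \vee S_r$.
\end{theorem}
\begin{proof} Write $\vdash$ for provability from \NT\ in the extension.

\underline{Step 1} We find $h \geq 1$ such that, for all sentences $\delta_1, \dots, \delta_r$,
\begin{equation}\tag{$\dagger$}
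\text{if } \vdash \neg(\delta_i \circ \delta_j) \text{ whenever } i \neq j, \text{ then } \vdash \neg\delta_1^h \vee \dots \vee \neg\delta_r^h.
\end{equation}
Choose $k \geq 1$ and substitutions $\sigma_i$, defined on all the letters involved, such that $\vdash \neg(\sigma_i S_i)^k$ for each $i$. Let $l \geq 1$ bound the number of occurrences of letters in each $S_i$, and let $h = lk$. Given the $\delta_i$, define a substitution $\sigma$ on letters $p$ by
$$\sigma p = \bigvee_j (\delta_j \circ \sigma_j p).$$
Clearly $\vdash \delta_i \circ \sigma_i p \to \sigma p$. Distributing $\circ$ over $\vee$ and using the hypothesis of ($\dagger$), we also get $\vdash \delta_i \circ \sigma p \to \sigma_i p$. So $\vdash \delta_i \to (\sigma p \leftrightarrow \sigma_i p)$. By induction on subformulas, using one copy of $\delta_i$ for each occurrence of a letter, $\vdash \delta_i^l \to (\sigma S_i \leftrightarrow \sigma_i S_i)$. Thus the assumption $\sigma S_i$ yields $\delta_i^l \to \sigma_i S_i$, and hence $\neg\delta_i^h$. Since $\vdash \sigma S_1 \vee \dots \vee \sigma S_r$, ($\dagger$) follows by $\vee$-Elim.

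\underline{Step 2} Let $\mathit{pow}$ be a primitive recursive function taking the code of $\phi$ and a number $n$ to the code of $\phi^n$. By diagonalization, choose a closed term $t$ denoting the code of the sentence $\gamma$, where
$$G(x) = T(\mathit{pow}(t, x)), \qquad \gamma = \exists z \neg G(z).$$
Then $\vdash G(\dot n) \leftrightarrow \gamma^n$ for each $n$. Let $E(x, y)$ be $\neg(G(x) \circ \neg G(x + y))^h$. We claim that every numerical instance of each of the following formulas is provable:
\begin{enumerate}[(a)]
\item $E(0, y_1) \vee E(y_1, y_2) \vee \dots \vee E(y_1 + \dots + y_{r-1}, y_r)$,
\item $E(x, z_1 + \dots + z_h) \to (\neg G(z_1) \circ \dots \circ \neg G(z_h) \to \neg G(\dot h \cdot x))$,
\item $(\gamma^h \to \neg G(x)) \to \neg G(x + \dot h)$,
\item $\gamma \to (G(x) \to G(s(x)))$.
\end{enumerate}
For (a), let $0 = n_0 \leq \dots \leq n_r$ be the partial sums of the values of the $y_i$, and let $\delta_i = \gamma^{n_{i-1}} \circ \neg\gamma^{n_i}$. If $i < j$, then $\delta_i$ implies $\neg\gamma^{n_i}$ and $\delta_j$ implies $\gamma^{n_i}$. So ($\dagger$) applies. For (b), let $x$ have value $q$, let $z_i$ have value $q_i$, and let $n = \sum_i q_i$. The antecedent is equivalent to $(\neg\gamma^{q+n})^h \to \neg\gamma^{hq}$, and each $\neg\gamma^{q_i}$ implies $\neg\gamma^{q+n}$. The instances of (c) and (d) are immediate from the laws for $\circ$.

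\underline{Step 3} Let $U$ be the universal closure of the conjunction of (a)--(d). It suffices to derive $\bot$ from $U$. We first show that, for any closed term $u$ (possibly containing parameters), $U$ and $\forall y E(u, y)$ together yield $\bot$. By (b), we obtain
$$\neg G(b_1) \circ \dots \circ \neg G(b_h) \to \neg G(\dot h \cdot u)$$
for fresh parameters $b_1, \dots, b_h$. Using $\forall$-Int, A5 and the laws for $\circ$, we replace the factors $\neg G(b_i)$ one at a time by $\gamma$. This gives $\gamma^h \to \neg G(\dot h \cdot u)$. By (c), we get $\neg G(\dot h \cdot u + \dot h)$, and hence $\gamma$. But $G(0)$ is provable, so $\gamma$, (d) and Ind give $\forall x G(x)$. Hence $G(\dot h \cdot u + \dot h)$, and so $\bot$.

Now let $U_i$ be the universal closure of the disjunction of the first $i$ disjuncts of (a), with $U_0 = \bot$. From $U$ we have $U_r$. Given $U_i$ with $i \geq 1$, put fresh parameters for $y_1, \dots, y_{i-1}$. Since $y_i$ occurs only in the last disjunct, A6 allows us to move $\forall y_i$ onto that disjunct, which then yields $\bot$ by the previous paragraph. So $\vee$-Elim and $\forall$-Int give $U_{i-1}$. After $r$ steps we reach $\bot$.
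\end{proof}

\begin{theorem}[Optimality] Let $\textsf{L}$ be obtained from $\RWK$ by adding any set of schemas, each of which is a disjunction of one or more structural axioms. The following are equivalent:
\begin{enumerate}[(i)]
\item \NT\ has a standard model in $\textsf{L}$,
\item $\textsf{L}$ supports \NT,
\item each added schema has a non-contractive disjunct,
\item $\textsf{L} \subseteq \RWKs$.
\end{enumerate}
If each added schema is a single structural axiom, these conditions are also equivalent to the non-triviality of \NT\ in $\textsf{L}$.
\end{theorem}
\begin{proof} We saw in \S2.3 that (i) implies (ii). By Contraction and Disjunction, (ii) implies (iii). By A3, (iii) implies (iv). By Standard Model, (iv) implies (i). For the last claim, (i) implies non-triviality, and non-triviality implies (iii) by Contraction.
\end{proof}

Restall (1993) conjectured that a suitably robust freedom from contraction is enough for a logic to accommodate naive comprehension. Rogerson and Butchart (2002) refuted the conjecture in general. Comprehension and Optimality show that the idea behind it is correct for structural extensions of $\RWK$.

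\section{Adding a second conditional}

No single conditional can obey both $\RWK$ and $\TJK$ in a non-trivial naive theory, because \textsf{C} is incompatible with \textsf{J} (see \S7). In this section, we show that the two conditionals can nevertheless be had together, and nested in one another without restriction. We use Brady's iteration, which Field, Lederman and {\O}gaard (2017) adapted to $\textsf{TJK}^{d+}$. The difference is that each stage will be an instance of the construction of \S3 rather than a Kripke fixed point.

Add a binary connective $\Rightarrow$ to the language, and let all schemas, including TB, range over the extended language. A \emph{bridge} is a sentence of one of the following forms:
\begin{align*}
\text{B1. } & (\phi \to \psi) \to (\phi \Rightarrow \psi) \\
\text{B2. } & (\phi \Rightarrow \psi) \wedge (\psi \Rightarrow \chi) \to (\phi \Rightarrow \chi), \quad (\phi \Rightarrow \neg\psi) \to (\psi \Rightarrow \neg\phi) \\
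\text{B3. } & (\chi \Rightarrow \phi) \wedge (\chi \Rightarrow \psi) \to (\chi \Rightarrow \phi \wedge \psi), \quad \forall v(\chi \Rightarrow \phi) \to (\chi \Rightarrow \forall v \phi) \\
\text{B4. } & (\phi \Rightarrow \chi) \wedge (\psi \Rightarrow \chi) \to (\phi \vee \psi \Rightarrow \chi), \quad \forall v(\phi \Rightarrow \chi) \to (\exists v \phi \Rightarrow \chi) \\
\text{B5. } & \forall x(\phi(x) \Rightarrow \phi(s(x))) \to (\phi(0) \Rightarrow \forall x \phi) \\
\text{B6. } & (\phi \Rightarrow \psi) \to ((\psi \Rightarrow \chi) \Rightarrow (\phi \Rightarrow \chi)), \\
& (\phi \Rightarrow \psi) \to ((\chi \Rightarrow \phi) \Rightarrow (\chi \Rightarrow \psi)).
\end{align*}
Given a set $D$ of sentences of the form $\phi \Rightarrow \psi$, we modify \S3 as follows. Claims $\pm(\phi \Rightarrow \psi)$ are neither conjunctive nor disjunctive. For each bridge $\phi \to \psi$, we count $\p\phi, \m\psi$ as an initial pair. Finally, we add the clause that $\alpha \Vdash \p\theta$ for every $\alpha$ and every $\theta \in D$. No clause verifies $\m(\phi \Rightarrow \psi)$.

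Let $M(D)$ be the resulting set $\{\phi : |\p\phi| < \infty\}$. The relation $\rhd$ does not depend on $D$, so $D \subseteq D'$ implies $M(D) \subseteq M(D')$. Parts (a)--(c) of Costs hold for every $D$. Call $D$ \emph{admissible} iff it contains the consequent of every bridge whose antecedent is in $M(D)$.

\begin{lemma}[Relativization] If $D$ is admissible, then $M(D)$ is a standard model of \NT\ in $\RWKs$ which contains every bridge, and contains no sentence together with its negation.
\end{lemma}
\begin{proof} Let $\phi \to \psi$ be a bridge. If $|\p\phi| < \infty$ then $|\p\psi| = 0$, and in any case $|\m\psi| = \infty$. So Costs (d) holds for the new initial pairs. The new case in Clash is vacuous, since $\m(\phi \Rightarrow \psi)$ is never verified. Evaluation and Consistency use the initial pairs only through Costs (d), so their proofs, and that of Standard Model, are unchanged. The bridges belong to $M(D)$ by Costs (c).
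\end{proof}

We define $D_\xi$ and $M_\xi = M(D_\xi)$ by recursion on the ordinal $\xi$. Write $\phi \leq_\eta \psi$ iff (i) $\phi \in M_\eta$ implies $\psi \in M_\eta$ and (ii) $\neg\psi \in M_\eta$ implies $\neg\phi \in M_\eta$. Let
$$D_\xi = \{\phi \Rightarrow \psi : \phi \leq_\eta \psi \text{ for all } \eta < \xi\}.$$
The sets $D_\xi$ decrease as $\xi$ increases, and therefore so do the sets $M_\xi$.

\begin{lemma}[Admissibility] Every $D_\xi$ is admissible.
\end{lemma}
\begin{proof} By induction on $\xi$. For $\eta < \xi$, let $v_\eta(\phi)$ be $1$ if $\phi \in M_\eta$, $0$ if $\neg\phi \in M_\eta$, and $\frac12$ otherwise. This is well defined by Relativization. By Costs (a), $v_\eta$ is a strong Kleene valuation: it interprets $\neg$ by $x \mapsto 1 - x$, $\wedge$ and $\forall$ by minima, and $\vee$ and $\exists$ by maxima. Moreover, $\phi \leq_\eta \psi$ iff $v_\eta(\phi) \leq v_\eta(\psi)$. Now suppose the antecedent of a bridge belongs to $M_\xi$, and fix $\eta < \xi$. We must establish the inequality at $\eta$ corresponding to the consequent.

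\underline{B1} We have $\phi \to \psi \in M_\xi \subseteq M_\eta$. By Relativization, $M_\eta$ is closed under modus ponens and modus tollens. So $\phi \leq_\eta \psi$.

\underline{B2--B5} By Costs (a), the $\Rightarrow$-sentences displayed in the antecedent, or all their numerical instances, belong to $D_\xi$. So the corresponding inequalities hold for $v_\eta$. The required inequality follows by transitivity of $\leq$ and the strong Kleene clauses.

\underline{B6} We have $\phi \Rightarrow \psi \in D_\xi \subseteq D_\eta$. By transitivity, if $\psi \Rightarrow \chi \in D_\eta$ then $\phi \Rightarrow \chi \in D_\eta$. A $\Rightarrow$-sentence has value $1$ under $v_\eta$ if it is in $D_\eta$, and value $\frac12$ otherwise. So $v_\eta(\psi \Rightarrow \chi) \leq v_\eta(\phi \Rightarrow \chi)$. The second bridge is treated in the same way.
\end{proof}

\begin{theorem}[Two Conditionals] There is a standard model of \NT\ in $\RWKs$, for the extended language, which contains every bridge and which is also a standard model of \NT\ in $\TJK$ when the axioms and rules are written with $\Rightarrow$. It contains the universal closure of each induction axiom $\forall x(\phi(x) \Rightarrow \phi(s(x))) \Rightarrow (\phi(0) \Rightarrow \forall x \phi)$.
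\end{theorem}
\begin{proof} Since the $D_\xi$ decrease, $D_\Theta = D_{\Theta+1}$ for some $\Theta$. We take $M_\Theta$. By the last two lemmas, only the claims about $\Rightarrow$ need proof. If $\phi \Rightarrow \psi \in M_\Theta$, then $\phi \Rightarrow \psi \in D_{\Theta+1}$, and so $\phi \leq_\Theta \psi$. Thus $M_\Theta$ is closed under modus ponens for $\Rightarrow$.

Take an axiom of $\TJK$ written with $\Rightarrow$, and change its main connective to $\to$. The result is a bridge, or an axiom of $\RWK$, or $\phi \to (\psi \Rightarrow \phi)$, which follows from \textsf{K} and B1. So it belongs to $M_\Theta$, and by B1 so does the original axiom. Likewise, B1 and S3 give the $\Rightarrow$-versions of the axioms of \NT, the sentences $\phi(t) \Rightarrow \phi(u)$ for $t$ and $u$ of the same value and, using B5, the induction axioms. Now apply Soundness.
\end{proof}

Thus $M_\Theta$ contains the whole of Middleton's theory, with his conditional read as $\Rightarrow$. Nothing in the construction depends on which sentence is assigned to which code. So, by keeping only the sentences without $\to$ and renaming $\Rightarrow$, we also obtain a standard model of \NT\ in $\TJK$ alone. The second conditional has a limitation which the first does not: no sentence of the form $\neg(\phi \Rightarrow \psi)$ belongs to $M_\Theta$.

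\section{The maximal logics in the relevant hierarchy}

We can now classify the logics of \S2.1. The triviality results needed are known in substance (see Slaney (1989) and {\O}gaard (2016)), and we include short proofs.

\begin{lemma}[Triviality] \NT\ is trivial in the extension of $\TW$ by any of (1) \textsf{W}, (2) \textsf{K} and \textsf{LEM}, (3) \textsf{C} and \textsf{J}, (4) \textsf{C} and \textsf{LEM}.
\end{lemma}
\begin{proof} In each case we choose $\kappa$ by diagonalization.

(1) Let $\kappa \leftrightarrow (\kappa \to \bot)$. Then \textsf{W} gives $\kappa \to \bot$, hence $\kappa$, hence $\bot$.

(2) Let $\kappa \leftrightarrow \neg\kappa$. Then \textsf{LEM} gives both $\kappa$ and $\neg\kappa$. By \textsf{K}, $\neg\bot \to \neg\kappa$. So A8 gives $\bot$.

(3) Let $\kappa \leftrightarrow (\kappa \to (\top \to \bot))$. Permutation gives $\kappa \to (\top \to (\kappa \to \bot))$, and \textsf{C} gives $\kappa \to ((\kappa \to \bot) \to \bot)$. By A2 and \textsf{J}, $\kappa \to (\top \to \bot)$. Hence $\kappa$, and so $\bot$.

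(4) Let $\kappa \leftrightarrow ((\top \to \kappa) \to \bot)$. From $\neg\kappa$, \textsf{C} gives $(\neg\kappa \to \bot) \to \bot$. By contraposition, $\top \to \kappa$ implies $\neg\kappa \to \bot$. So $\neg\kappa$ yields $\kappa$. By \textsf{LEM}, $\kappa$ is provable, and so is $(\top \to \kappa) \to \bot$. By A1, $(\top \to \kappa) \to (\top \to \bot)$. Permuting, we obtain $\top \to ((\top \to \kappa) \to \bot)$, hence $\top \to \kappa$, and hence $\bot$.
\end{proof}

\begin{theorem}[Classification] Let $\textsf{L}$ be the extension of $\TW$ by any subset of $\{\textsf{J}, \textsf{K}, \textsf{C}, \textsf{LEM}, \textsf{Red}, \textsf{W}\}$. If $\textsf{L}$ is contained in $\RWK$, $\TJK$ or $\TL$, then \NT\ has a standard model in $\textsf{L}$. Otherwise \NT\ is trivial in $\textsf{L}$.
\end{theorem}
\begin{proof} The three models are given in \S4, \S6 and the appendix. Suppose \NT\ is non-trivial in $\textsf{L}$. We apply Triviality, recalling that \textsf{Red} implies \textsf{LEM}. The subset does not contain \textsf{W}. If it contains \textsf{C}, then it contains none of \textsf{J}, \textsf{LEM} and \textsf{Red}, so $\textsf{L} \subseteq \RWK$. If it contains \textsf{K} but not \textsf{C}, then it contains neither \textsf{LEM} nor \textsf{Red}, so $\textsf{L} \subseteq \TJK$. In the remaining case, $\textsf{L} \subseteq \TL$.
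\end{proof}

\section{Bibliography}

\noindent [1] Bacon, A. (2013a). A New Conditional for Naive Truth Theory. \textit{Notre Dame Journal of Formal Logic}, 54(1), 87--104.

\noindent [2] Bacon, A. (2013b). Curry's Paradox and $\omega$-Inconsistency. \textit{Studia Logica}, 101, 1--9.

\noindent [3] Brady, R. (1989). The Non-Triviality of Dialectical Set Theory. In Priest, G., Routley, R. \& Norman, J., editors, \textit{Paraconsistent Logic: Essays on the Inconsistent}. Philosophia.

\noindent [4] Brady, R. (2006). \textit{Universal Logic}. CSLI Publications.

\noindent [5] Cantini, A. (2003). The Undecidability of Gri\v{s}in's Set Theory. \textit{Studia Logica}, 74, 345--368.

\noindent [6] Ciabattoni, A., Galatos, N. \& Terui, K. (2008). From Axioms to Analytic Rules in Nonclassical Logics. \textit{Proceedings of LICS 2008}, 229--240.

\noindent [7] Dal Lago, U. \& Hofmann, M. (2011). Realizability Models and Implicit Complexity. \textit{Theoretical Computer Science}, 412, 2029--2047.

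\noindent [8] Field, H. (2008). \textit{Saving Truth from Paradox}. Oxford University Press.

\noindent [9] Field, H., Lederman, H. \& {\O}gaard, T. F. (2017). Prospects for a Naive Theory of Classes. \textit{Notre Dame Journal of Formal Logic}, 58(4), 461--506.

\noindent [10] Gri\v{s}in, V. N. (1982). Predicate and Set-Theoretic Calculi Based on Logic without Contractions. \textit{Mathematics of the USSR-Izvestiya}, 18, 41--59.

\noindent [11] H\'ajek, P., Paris, J. \& Shepherdson, J. (2000). The Liar Paradox and Fuzzy Logic. \textit{Journal of Symbolic Logic}, 65, 339--346.

\noindent [12] Kripke, S. (1975). Outline of a Theory of Truth. \textit{Journal of Philosophy}, 72(19), 690--716.

\noindent [13] Middleton, B. (2020). Binary Kripke Semantics for a Strong Logic for Naive Truth. arXiv:2001.00936.

\noindent [14] Moh, S.-K. (1954). Logical Paradoxes for Many-Valued Systems. \textit{Journal of Symbolic Logic}, 19, 37--40.

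\noindent [15] Nicolai, C., Piazza, M. \& Tesi, M. (2022). Non-Contractive Logics, Paradoxes, and Multiplicative Quantifiers. arXiv:2209.11592.

\noindent [16] {\O}gaard, T. F. (2016). Paths to Triviality. \textit{Journal of Philosophical Logic}, 45(3), 237--276.

\noindent [17] Restall, G. (1992). Arithmetic and Truth in \L ukasiewicz's Infinitely Valued Logic. \textit{Logique et Analyse}, 35, 303--312.

\noindent [18] Restall, G. (1993). How to Be Really Contraction Free. \textit{Studia Logica}, 52, 381--391.

\noindent [19] Rogerson, S. \& Butchart, S. (2002). Na\"ive Comprehension and Contracting Implications. \textit{Studia Logica}, 71, 119--132.

\noindent [20] Slaney, J. (1984). A Metacompleteness Theorem for Contraction-Free Relevant Logics. \textit{Studia Logica}, 43, 159--168.

\noindent [21] Slaney, J. (1989). RWX Is Not Curry Paraconsistent. In Priest, G., Routley, R. \& Norman, J., editors, \textit{Paraconsistent Logic: Essays on the Inconsistent}. Philosophia.

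\noindent [22] Terui, K. (2026). On the Consistency of Naive Set Theories over Substructural and Fuzzy Logics. \textit{Proceedings of FSCD 2026}, LIPIcs 378, Article 30.

\noindent [23] White, R. B. (1979). The Consistency of the Axiom of Comprehension in the Infinite-Valued Predicate Logic of \L ukasiewicz. \textit{Journal of Philosophical Logic}, 8, 509--534.

\appendix

\section{A standard model in $\TL$}

The model for $\TL$ needs no weights. It is a variant of the construction in Brady (1989). To secure \textsf{Red}, we begin with a stage at which every conditional has value $0$, and we never give a conditional the value $1$.

For a set $F$ of conditionals, let $V(F)$ be the least set of claims which contains $\m\theta$ for each $\theta \in F$, contains a conjunctive claim if it contains all of its components, and contains a disjunctive claim if it contains one of its components. $V(F)$ increases with $F$. It contains no claim $\p(\phi \to \psi)$, so the induction used for Clash shows that it never contains both $X$ and $\op{X}$. Give $\phi$ the value $1$ if $\p\phi \in V(F)$, $0$ if $\m\phi \in V(F)$, and $\frac12$ otherwise. This is a strong Kleene valuation which evaluates equations correctly and gives $T\ulcorner\phi\urcorner$ the same value as $\phi$. A conditional has value $0$ if it is in $F$, and $\frac12$ otherwise.

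Let $v_\xi$ be the valuation determined by $F_\xi$, where $F_0$ is the set of all conditionals and, for $\xi > 0$,
$$F_\xi = \{\phi \to \psi : v_\eta(\phi) > v_\eta(\psi) \text{ for some } \eta < \xi\}.$$
From stage $1$ onwards these sets increase, so $F_\Theta = F_{\Theta+1}$ for some $\Theta \geq 1$.

\begin{theorem} $M' = \{\phi : v_\Theta(\phi) > 0\}$ is a standard model of \NT\ in $\TL$.
\end{theorem}
\begin{proof} We use Soundness. S1--S3 and closure under $\wedge$-Int follow from the strong Kleene clauses. By the choice of $\Theta$, $\phi \to \psi \in M'$ iff $v_\xi(\phi) \leq v_\xi(\psi)$ for all $\xi \leq \Theta$. This gives closure under modus ponens. It also gives the axioms of \NT, the sentences $\phi(t) \to \phi(u)$ for $t$ and $u$ of the same value, and every logical axiom which displays only one conditional.

In each remaining axiom, the antecedent is a conditional, a conjunction of conditionals or a universally quantified conditional. So its value is at most $\frac12$ at every stage, and is $0$ at stage $0$. Suppose its value is $\frac12$ at some $\xi > 0$, so that the corresponding inequalities hold at every $\eta < \xi$. We must show that the consequent does not have value $0$ at $\xi$.

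\underline{A2--A5, A8 and \textsf{J}} At each $\eta < \xi$, the inequality corresponding to the consequent follows by transitivity of $\leq$ and the strong Kleene clauses.

\underline{A7} We need $v_\eta(\psi \to \chi) \leq v_\eta(\phi \to \chi)$ for $\eta < \xi$. If $\eta = 0$, both values are $0$. If $\eta > 0$, then $\phi \to \psi \notin F_\eta$, so $\psi \to \chi \notin F_\eta$ implies $\phi \to \chi \notin F_\eta$. The second axiom is treated in the same way.

\underline{\textsf{Red}} Suppose $v_\xi(\neg\phi) = 0$. Then $\p\phi \in V(F_\xi) \subseteq V(F_0)$, so $v_0(\phi) = 1 > v_0(\neg\phi)$. Hence $\phi \to \neg\phi \in F_\xi$, contrary to our assumption about the antecedent.
\end{proof}

\end{document}
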